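\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Co}{\mathcal{C}o}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{Sharp Kernel Theorems in Coorbit Theory}
\author{Claude}
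\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35, 42C15, 46A32, 47B34, 60B20}
\keywords{Kernel theorems, coorbit theory, Schur's test, solid hull, random signs}

\begin{abstract}
We determine all exponents $0<p,q\le\infty$ for which the bounded operators from the coorbit space $\Co L^p$ to $\Co L^q$ are characterized by the membership of their kernels in a coorbit space of the tensor product representation. This is the case if and only if $p<1$, or $p=1\le q$, or $q=\infty$, and then the space of kernels is explicit. For all $1\le p,q\le\infty$ we also identify the smallest Banach function space that contains the wavelet transforms of the kernels of all bounded operators. As an application we decide for which pairs of mixed-norm modulation spaces there is a kernel theorem.
\end{abstract}

\maketitle

\section{Introduction}

A kernel theorem identifies a class of operators $A$ with a class of generalized functions $K$ of two variables through the relation
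\[
\langle Af,g\rangle=\langle K,g\otimes f\rangle .
\]
In the theorem of Schwartz the kernels are the tempered distributions. In Feichtinger's theorem \cite{Fe} the operators from the modulation space $M^1(\R^d)$ to $M^\infty(\R^d)$ correspond to the kernels in $M^\infty(\R^{2d})$. Cordero and Nicola \cite{CN} found similar descriptions of the operators $M^1\to M^q$ and $M^p\to M^\infty$.

Balazs, Gr\"ochenig and Speckbacher \cite{BGS} showed that these are results of coorbit theory. Let $\pi_1,\pi_2$ be irreducible integrable representations of groups $G_1,G_2$, and let $\pi=\pi_2\otimes\pi_1$. Every operator from test functions to distributions has a kernel $K$ \cite[Theorem 3]{BGS}. If $1\le p,q\le\infty$ and either $p=1$ or $q=\infty$, then
\begin{equation}\label{eq:KT}
A:\Co_{\pi_1}L^p_{m_1}\to\Co_{\pi_2}L^q_{m_2}\ \text{ is bounded}
\quad\Longleftrightarrow\quad K\in\Co_\pi Y
\end{equation}
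for a mixed-norm Lebesgue space $Y$ on $G_1\times G_2$ \cite[Theorem 7]{BGS}. The space $Y$ is solid, so boundedness is decided by the size of the wavelet transform $V_\Psi K$.

These results have since been carried over to localized frames \cite{BSB}. Zhao and Guo \cite{ZG} proved them for $\alpha$-modulation spaces and included the quasi-Banach exponents $p\le\min\{1,q\}$. In all these cases it suffices to test the operator, or its adjoint, on single atoms. Feichtinger and Jakobsen \cite[Section 3.6]{FJ} ask about general $p$ and $q$. For operators on $M^{p,q}$, Cordero and Nicola expect that there is no characterization of this kind.

We settle the question for all exponents $0<p,q\le\infty$ and all non-compact groups. Without the technical assumptions, Theorem~\ref{thm:main} reads as follows.

\medskip
\emph{There is a solid space $Y$ for which \eqref{eq:KT} holds if and only if}
\begin{equation}\label{eq:range}
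p<1,\qquad\text{or}\qquad p=1\le q,\qquad\text{or}\qquad q=\infty .
\end{equation}

\noindent
In the range $q<p<1$ testing on atoms is not enough, and a different kind of kernel space appears. The negative part assumes neither a topology on $Y$ nor any invariance of $Y$.

Outside of \eqref{eq:range} one wants to know how much the size of $V_\Psi K$ can still detect. Theorem~\ref{thm:hull} answers this in the whole Banach range.

\medskip
\emph{Let $1\le p,q\le\infty$. If $A$ is bounded, then a weighted discretization of $|V_\Psi K|^2$ is bounded from $\ell^{p/2}$ to $\ell^{q/2}$, and its transpose is bounded from $\ell^{q'/2}$ to $\ell^{p'/2}$. These two conditions imply every other necessary condition of the form $K\in\Co_\pi Y$ with a Banach function space $Y$.}
\medskip

The proofs reduce both statements to matrices. It is classical that the modulus of a bounded matrix need not be bounded \cite{KP,CL}. Since the phase of a wavelet transform cannot be changed at will, some work is needed to use this fact in coorbit spaces. The different behavior for $p<1$ goes back to the factorization theory of Nikishin and Maurey \cite{Ma} and to the work of Kalton \cite{Ka}.

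The second statement rests on a matrix theorem, Proposition~\ref{prop:random}. For $p=q=2$ it is known in a stronger form, due to Lust-Piquard \cite{LP}; see also \cite{Mu}. The two quantities in it were introduced for Gaussian matrices by Adamczak, Prochno, Strzelecka and Strzelecki \cite{APSS}. Their conjectured formula for the expected norm was proved by Lata{\l}a and Strzelecka \cite{LS} for $p\le2\le q$, and in a recent preprint of Pellegrino and Teixeira \cite{PT} for all exponents. That formula implies Proposition~\ref{prop:random} for $q<p$. For $p\le q$ it contains a third term which the two quantities do not control, and independent signs do not give a uniform bound either \cite{Se}. We show that the loss disappears after some rows and columns are deleted. Our proof does not use the Gaussian results.

Section~\ref{sec:prel} collects the facts from coorbit theory that we need. Section~\ref{sec:frames} relates operators to matrices. The kernel theorems are proved in Section~\ref{sec:kernel}, and Section~\ref{sec:ex} contains examples.

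\section{Preliminaries on Coorbit Spaces and Kernels}\label{sec:prel}

\subsection{Coorbit Space Theory}
We use the theory of Feichtinger and Gr\"ochenig \cite{FG} in the quasi-Banach form of van Velthoven and Voigtlaender \cite{VV}. Let $G$ be a second countable, non-compact, locally compact group with modular function $\Delta$. Let $\pi$ be a continuous unitary representation of $G$ on $\cH\ne\{0\}$. It may be reducible or projective. We write $V_\psi f(g)=\langle f,\pi(g)\psi\rangle$.

Fix $0<s\le1$ and a continuous submultiplicative weight $v\ge1$ with $v(g)=v(g^{-1})$. Let $m$ be a $v$-moderate weight, that is, $m(g_1g_2g_3)\le v(g_1)m(g_2)v(g_3)$. Then $1/m$ is $v$-moderate too, and
\[
w(g)=v(g)\max\{1,\Delta(g^{-1})\}^{1/s}
\]
is a control weight for all spaces $L^p_m(G)$ with $s\le p\le\infty$.

Fix an open, symmetric, relatively compact unit neighborhood $Q$, and put $\sM F(g)=\sup_{QgQ}|F|$. An \emph{envelope} is a continuous function $\Theta\ge0$ with $\sM\Theta\in L^s_w(G)$. This notion does not depend on $Q$. We assume throughout that
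\[
V_\psi:\cH\to L^2(G)\ \text{is an isometry, and}\ |V_\psi\psi|\ \text{is an envelope.}
\]
Let $\cH^1_w=\{f\in\cH:V_\psi f\in L^1_w\}$. For $s\le p\le\infty$ the coorbit space $\Co_\pi L^p_m$ consists of all $f$ in the anti-dual of $\cH^1_w$ for which $g\mapsto\sup_{gQ}|V_\psi f|$ belongs to $L^p_m(G)$, with the corresponding quasi-norm. If $s=1$ and $\pi$ is irreducible and $w$-integrable, then a vector $\psi$ as above exists, the local supremum may be omitted, and one obtains the spaces of \cite{FG,BGS}.

Put $c_\psi=\|\psi\|^2$. The following discretization theorem is contained in \cite[Chapter 6]{VV}.

\begin{proposition}\label{prop:frame}
Let $U\subseteq Q$ be a sufficiently small open symmetric unit neighborhood. Let $(\lambda_j)_{j\in J}$ satisfy $G=\bigcup_j\lambda_jU$ and $\sup_g\#\{j:\lambda_j\in gQ\}<\infty$. Then there are vectors $h_j\in\cH^1_w$ with the following properties.

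$(i)$ There is an envelope $\Theta$ with $|V_\psi h_j(g)|\le\Theta(\lambda_j^{-1}g)$ for all $j$ and $g$.

$(ii)$ For $s\le p\le\infty$ the maps
\[
\sC f=\big(m(\lambda_j)\langle f,\pi(\lambda_j)\psi\rangle\big)_j,\qquad
\sD c=\sum_j c_j\,m(\lambda_j)^{-1}\pi(\lambda_j)\psi
\]
are bounded from $\Co_\pi L^p_m$ to $\ell^p(J)$ and from $\ell^p(J)$ to $\Co_\pi L^p_m$. So are the maps $\widetilde\sC,\widetilde\sD$ defined with $h_j$ in place of $\pi(\lambda_j)\psi$. The series converge unconditionally in the weak$^*$ sense, and in the quasi-norm if $p<\infty$.

$(iii)$ $\sD\widetilde\sC=\widetilde\sD\sC$ is the identity on $\Co_\pi L^p_m$.
\end{proposition}

Such families exist for every $U$. We fix one, with $U$ so small that $|V_\psi\psi|\ge c_\psi/2$ on $U$. The set $J$ is infinite because $G$ is not compact.

\subsection{Kernels and Solid Spaces}
From now on $(G_n,\pi_n,\psi_n,m_n)$, $n=1,2$, are two such systems with the same $s$, and $s\le p,q\le\infty$. The points in $G_1$ are denoted by $(\lambda_j)_{j\in J}$ and those in $G_2$ by $(\mu_i)_{i\in I}$. Implicit constants may depend on these data.

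By an \emph{operator} we mean a bounded linear map $A:\Co_{\pi_1}L^1_{m_1}\to\Co_{\pi_2}L^\infty_{m_2}$. We put
\[
k_A(g_1,g_2)=\langle A\pi_1(g_1)\psi_1,\pi_2(g_2)\psi_2\rangle .
\]
In the setting of \cite{BGS} one has $k_A=V_\Psi K$, where $K$ is the kernel of $A$ and $\Psi=\psi_2\otimes\psi_1$. Thus $K\in\Co_{\pi_2\otimes\pi_1}Y$ means $k_A\in Y$, and we state all results in terms of $k_A$.

We call $A$ \emph{$(p,q)$-bounded} if
\[
\|A\|_{p\to q}=\sup\big\{\|Af\|_{\Co_{\pi_2}L^q_{m_2}}: f\in\Co_{\pi_1}L^1_{m_1},\ \|f\|_{\Co_{\pi_1}L^p_{m_1}}\le1\big\}<\infty .
\]
Every bounded map $B:\Co_{\pi_1}L^p_{m_1}\to\Co_{\pi_2}L^q_{m_2}$ yields such an operator. For $p\ge1$ one restricts $B$. For $p<1$ one extends it by the absolutely convergent series $\sum_j\langle f,h_j\rangle B\pi_1(\lambda_j)\psi_1$. For $p<\infty$ this correspondence is bijective by density. For $p=\infty$ a kernel determines $B$ only on the closure of the test functions.

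A vector space $Y$ of measurable functions is \emph{solid} if $F\in Y$ and $|F'|\le|F|$ imply $F'\in Y$ for measurable $F'$. A \emph{Banach function space} is a solid space with a complete monotone norm and the Fatou property: if $0\le F_n\uparrow F$ and $\sup_n\|F_n\|_Y<\infty$, then $F\in Y$ and $\|F\|_Y=\sup_n\|F_n\|_Y$.

To a function $F$ on $G_1\times G_2$ we associate the matrix
\[
F^\sharp_{ij}=\frac{m_2(\mu_i)}{m_1(\lambda_j)}\ \esssup_{\lambda_jU_1\times\mu_iU_2}|F|,\qquad i\in I,\ j\in J .
\]
A solid quasi-normed space $\mathcal X$ of matrices then defines the solid amalgam space $W(\mathcal X)$ with $\|F\|_{W(\mathcal X)}=\|F^\sharp\|_{\mathcal X}$.

For a matrix $a$ we write $|a|=(|a_{ij}|)$, and $a_{i\cdot}$, $a_{\cdot j}$ for its rows and columns. The quasi-norm $\|a\|_{p\to q}$ from $\ell^p$ to $\ell^q$ is computed on finitely supported sequences. By Fatou's lemma the resulting estimate extends to $\ell^1\cap\ell^p$.

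\section{Frames and Matrices of Operators}\label{sec:frames}

A \emph{Schur matrix with bound $L$} is a non-negative matrix whose rows and columns have $\ell^s$-quasi-norm at most $L$. It has norm at most $L$ on $\ell^t$ for all $s\le t\le\infty$. This follows from the $t$-triangle inequality for $t\le1$ and from Schur's test for $t\ge1$.

For an envelope $\Theta$ on $G$ put $S^\Theta_{jk}=(v\,\sM\Theta)(\lambda_k^{-1}\lambda_j)$. Since $m$ is moderate,
\begin{equation}\label{eq:env}
\Big(\frac{m(\lambda_j)}{m(\lambda_k)}\Big)^{\pm1}\sup_{g\in\lambda_jU}\Theta(\lambda_k^{-1}g)\le S^\Theta_{jk}.
\end{equation}

\begin{lemma}\label{lem:schur}
$S^\Theta$ is a Schur matrix. For every $\delta>0$ there is a compact symmetric set $\Omega\subseteq G$ such that the entries with $\lambda_k^{-1}\lambda_j\notin\Omega$ form a Schur matrix with bound $\delta$.
\end{lemma}

\begin{proof}
Let $H_0=\sM(v\,\sM\Theta)$ and $H(g)=H_0(g)+H_0(g^{-1})$. The definition of $w$ gives $H\in L^s(G)$. Both $S^\Theta_{jk}$ and $S^\Theta_{kj}$ are at most $H(g)$ for every $g\in\lambda_k^{-1}\lambda_jQ$. For fixed $k$ these sets have bounded overlap, uniformly in $k$. Averaging $H^s$ over them and summing over $j$ proves the first claim. For the second, choose a compact set $\Omega_0$ outside of which $H^s$ has small integral, and take $\Omega\supseteq\Omega_0Q$.
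\end{proof}

The Galerkin matrix $a^A=\sC_2A\sD_1$ of an operator $A$ has the bounded entries $a^A_{ij}=k_A(\lambda_j,\mu_i)\,m_2(\mu_i)/m_1(\lambda_j)$.

\begin{lemma}\label{lem:galerkin}
There are Schur matrices $S_1,S_2$ such that, for every operator $A$,
\[
\|A\|_{p\to q}\asymp\|a^A\|_{p\to q}\qquad\text{and}\qquad |a^A|\le k_A^\sharp\le S_2\,|a^A|\,S_1 .
\]
\end{lemma}

\begin{proof}
The first claim follows from $a^A=\sC_2A\sD_1$ and $A=\widetilde\sD_2\,a^A\,\widetilde\sC_1$. If $h^1_j$, $h^2_i$ are the dual vectors for the two groups, the last identity gives
\[
k_A(g_1,g_2)=\sum_{i,j}\frac{V_{\psi_2}h^2_i(g_2)}{m_2(\mu_i)}\;a^A_{ij}\;m_1(\lambda_j)\overline{V_{\psi_1}h^1_j(g_1)} .
\]
By \eqref{eq:env} and Lemma~\ref{lem:schur} the series converges absolutely and locally uniformly. Hence $k_A$ is continuous, and so $|a^A|\le k_A^\sharp$. The upper estimate follows from \eqref{eq:env} with $S_2=S^{\Theta_2}$ and $S_1=(S^{\Theta_1})^T$.
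\end{proof}

For a function $F$ on $G$ we write $\|F\|_{[m]}=\big\|\big(m(\lambda_j)\sup_{\lambda_jU}|F|\big)_j\big\|_s$. Part $(i)$ of the next lemma is the familiar interpolation property of separated sets \cite{FG,VV}. Part $(ii)$ is analogous to the lower bounds for sums of Bloch functions in \cite{RU}, and its proof uses Rubio de Francia's iteration.

\begin{lemma}\label{lem:split}
The set $J$ has a finite partition into classes $J^1,\dots,J^N$ such that the following holds for every $v$-moderate weight $m$.

$(i)$ The restriction of the Gram matrix $\sC\sD$ to $J^n\times J^n$ has an inverse that is bounded on $\ell^t$ for all $s\le t\le\infty$.

$(ii)$ If $\|F\|_{[m]}<\infty$, then there are non-negative $c^1,\dots,c^N\in\ell^s$ such that $|F|\le\sum_{n}|V_\psi\sD c^n|$ on $G$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:schur} with $\Theta=|V_\psi\psi|$ and $\delta=c_\psi/8$. Join $j\ne k$ if $\lambda_k^{-1}\lambda_j\in\Omega$. This graph has bounded degree, so it has a proper coloring with finitely many color classes $J^n$. Let $T$ consist of those entries $S^\Theta_{jk}$ for which $j\neq k$ lie in the same class. Then $T$ is a Schur matrix with bound $c_\psi/8$.

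The restricted Gram matrix has diagonal $c_\psi$, and its other entries are dominated by $T$. A Neumann series proves $(i)$.

For $(ii)$ put $f_j=m(\lambda_j)\sup_{\lambda_jU}|F|$ and
\[
c=\frac4{c_\psi}\sum_{k\ge0}\Big(\frac{4T}{c_\psi}\Big)^kf\in\ell^s .
\]
Then $c\ge4f/c_\psi$ and $Tc\le c_\psi c/4$. Let $c^n=c\,1_{J^n}$. For $j\in J^n$ and $g\in\lambda_jU$ we obtain from \eqref{eq:env} that
\[
m(\lambda_j)|V_\psi\sD c^n(g)|\ge\frac{c_\psi}2c_j-(Tc)_j\ge\frac{c_\psi}4c_j\ge m(\lambda_j)|F(g)| .\qedhere
\]
\end{proof}

A matrix $b$ with bounded entries defines the operator $\Op(b)=\sD_2\,b\,\sC_1$. Its kernel is an atomic sum, namely
\begin{equation}\label{eq:op}
k_{\Op(b)}(g_1,g_2)=\sum_{i,j}b_{ij}\,\overline{\phi_j(g_1)}\,\chi_i(g_2),
\end{equation}
where $\phi_j=m_1(\lambda_j)V_{\psi_1}(\pi_1(\lambda_j)\psi_1)$ and $\chi_i=m_2(\mu_i)^{-1}V_{\psi_2}(\pi_2(\mu_i)\psi_2)$. Proposition~\ref{prop:frame} gives $\|\Op(b)\|_{p\to q}\lesssim\|b\|_{p\to q}$. Moreover,
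\begin{equation}\label{eq:block}
\|\Op(b)\|_{p\to q}\asymp\|b\|_{p\to q}\quad\text{if $b$ is supported in a product of two classes.}
\end{equation}
Indeed, the corresponding block of the Galerkin matrix $(\sC_2\sD_2)\,b\,(\sC_1\sD_1)$ is the product of $b$ with two restricted Gram matrices. These are invertible by Lemma~\ref{lem:split}$(i)$.

\section{Kernel Theorems}\label{sec:kernel}

\subsection{The Exact Range}
We begin with a version of Schur's test for $p<1$. Results of this type belong to the theory in \cite{Ma,Ka}. We give a direct proof that also covers mixed norms. Throughout, $\eps_j$ and $\eps_{ij}$ denote independent random signs.

\begin{proposition}\label{prop:small}
Let $0<s\le p<1$. Let $E_1,E_2$ be finite-dimensional sequence spaces with monotone quasi-norms. Assume that $\sum_n\|x^n\|_{E_1}^p\le\|\sum_nx^n\|_{E_1}^p$ for disjointly supported $x^n$, and that $y\mapsto\||y|^{1/s}\|_{E_2}^s$ is a norm. Then, with constants depending only on $p$ and $s$,
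\[
\|a\|_{E_1\to E_2}\asymp\big\||a|\big\|_{E_1\to E_2}\asymp\sup_{\|x\|_{E_1}\le1}\big\|\big(\max_j|a_{ij}x_j|\big)_i\big\|_{E_2}.
\]
\end{proposition}

\begin{proof}
Denote the last quantity by $L$, and let $\|x\|_{E_1}\le1$. By the hypothesis on $E_2$, the function $\|\cdot\|_{E_2}^s$ is subadditive, and for $z\geq0$ and a random vector $Z$,
\begin{equation}\label{eq:median}
\PP(|Z_i|\ge z_i)\ge\tfrac12\ \text{ for all } i\quad\Longrightarrow\quad\|z\|_{E_2}^s\le2\,\E\|Z\|_{E_2}^s .
\end{equation}
Changing the sign of the largest term shows that $|\sum_j\eps_ja_{ij}x_j|\ge\max_j|a_{ij}x_j|$ with probability at least $1/2$. Hence $L^s\le2\|a\|_{E_1\to E_2}^s$.

Since $\|a\|\le\||a|\|$, it remains to bound $\||a|\|$ by $L$. Let $z^n_i$ be the $n$-th largest of the numbers $|a_{ij}x_j|$ in row $i$, and $0$ if there are fewer than $n$. Assign to each index $j$ independently one of $n$ equally likely colors, and let $x'$ be the part of $x$ with the first color. The hypothesis on $E_1$ gives $\E\|x'\|_{E_1}^p\le1/n$. Also $\max_j|a_{ij}x'_j|\ge z_i^n$ with probability at least $1-(1-1/n)^n\ge1/2$. By \eqref{eq:median},
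\[
\|z^n\|_{E_2}^s\le2L^s\,\E\|x'\|_{E_1}^s\le2L^sn^{-s/p}.
\]
Finally $|a||x|\le\sum_{k\ge0}2^kz^{2^k}$, and so $\||a||x|\|_{E_2}^s\le2L^s\sum_k2^{ks(1-1/p)}\lesssim L^s$.
\end{proof}

For $(p,q)$ as in \eqref{eq:range} we define a solid space $\cS^{p,q}$ of matrices by
\begin{equation}\label{eq:S}
\|a\|_{\cS^{p,q}}=
\begin{cases}
\ \sup_j\|a_{\cdot j}\|_q, & p\le\min\{1,q\},\\[3pt]
\ \sup_i\|a_{i\cdot}\|_{p'}, & p>1,\ q=\infty,\\[3pt]
\ \displaystyle\sup_{(I_j)}\Big(\sum_j\Big(\sum_{i\in I_j}|a_{ij}|^q\Big)^{\frac p{p-q}}\Big)^{\frac1q-\frac1p}, & q<p<1 .
\end{cases}
\end{equation}
The last supremum runs over all families of pairwise disjoint sets $I_j\subseteq I$. In all three cases
\begin{equation}\label{eq:schurtest}
\|a\|_{p\to q}\asymp\big\||a|\big\|_{p\to q}\asymp\|a\|_{\cS^{p,q}} .
\end{equation}
In the first case this holds because $\|\cdot\|_q^p$ is subadditive, and in the second by duality. In the third case we apply Proposition~\ref{prop:small} to the finite sections of $a$. We have
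\[
\sum_i\max_j|a_{ij}x_j|^q=\sup_{(I_j)}\sum_j|x_j|^q\sum_{i\in I_j}|a_{ij}|^q,
\]
and the supremum over $\|x\|_p\le1$ is computed by the duality of $\ell^{p/q}$ and $\ell^{p/(p-q)}$.

Two classical matrices show that \eqref{eq:schurtest} has no analogue for other exponents.

\begin{lemma}\label{lem:examples}
If \eqref{eq:range} fails, then $\||a|\|_{p\to q}/\|a\|_{p\to q}$ is unbounded on the finite square matrices.
\end{lemma}

\begin{proof}
Suppose that $p>1$ and $q<\infty$. Let $a$ be the $n\times n$ Fourier matrix with unimodular entries. Choose $1<t\le\min\{2,p\}$ with $t'\ge q$. The Hausdorff--Young inequality gives $\|a\|_{t\to t'}\le n^{1/t'}$. By H\"older's inequality $\|a\|_{p\to q}\le n^{1/t-1/p+1/q}$, whereas $\||a|\|_{p\to q}=n^{1-1/p+1/q}$.

The remaining case is $p=1>q$. Let $a_{ij}=1/(i-j)$ for $1\le i\ne j\le n$, and $a_{ii}=0$. The discrete Hilbert transform is of weak type $(1,1)$, so the $k$-th largest entry of $|ax|$ is $\lesssim\|x\|_1/k$. Hence $\|a\|_{1\to q}\lesssim n^{1/q-1}$. Testing on a constant vector gives $\||a|\|_{1\to q}\gtrsim n^{1/q-1}\log n$.
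\end{proof}

We can now prove the first main result.

\begin{theorem}\label{thm:main}
Let $0<p,q\le\infty$, and let the assumptions of Section~\ref{sec:prel} hold with some $s\le\min\{1,p,q\}$.

$(i)$ Suppose that $p<1$, or $p=1\le q$, or $q=\infty$. Then an operator $A$ is $(p,q)$-bounded if and only if $k_A\in W(\cS^{p,q})$, and
\[
\|A\|_{p\to q}\asymp\|k_A\|_{W(\cS^{p,q})}.
\]

$(ii)$ For all other $p,q$ there are finitely many $(p,q)$-bounded operators $A_0,\dots,A_N$ and an operator $B$ that is not $(p,q)$-bounded, such that
\[
|k_B|\le|k_{A_0}|+\dots+|k_{A_N}|\qquad\text{on }G_1\times G_2 .
\]
Hence no solid space $Y$ characterizes the $(p,q)$-bounded operators by $k_A\in Y$.
\end{theorem}

\begin{proof}
$(i)$ Schur matrices are bounded on $\ell^p$ and $\ell^q$. So Lemma~\ref{lem:galerkin} and \eqref{eq:schurtest} give
\[
\|A\|_{p\to q}\asymp\|a^A\|_{p\to q}\asymp\big\||a^A|\big\|_{p\to q}\asymp\|k_A^\sharp\|_{p\to q}\asymp\|k_A^\sharp\|_{\cS^{p,q}} .
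\]

$(ii)$ \emph{Construction.} By Lemma~\ref{lem:examples} there are $d_n\times d_n$ matrices $a^n$ with $\|a^n\|_{p\to q}\le2^{-n}$ and $\||a^n|\|_{p\to q}\ge n$. Their entries have modulus at most $1$. Put $\delta_n=2^{-n}d_n^{-1/s}$.

By \eqref{eq:env} and Lemma~\ref{lem:schur}, the quantities $\|\phi_j\|_{[1/m_1]}$ and $\|\chi_i\|_{[m_2]}$ are uniformly bounded. For the same reason there are compact unit neighborhoods $\Omega_n\subseteq G_1$ and $\Omega_n'\subseteq G_2$ such that, for all $i$ and $j$,
\[
\|\phi_j1_{G_1\setminus\lambda_j\Omega_n}\|_{[1/m_1]}\le\delta_n^2,\qquad
\|\chi_i1_{G_2\setminus\mu_i\Omega'_n}\|_{[m_2]}\le\delta_n^2 .
\]
One of the classes in Lemma~\ref{lem:split} is infinite, and a compact set contains only finitely many $\lambda_j$. Inside this class we can therefore choose successively disjoint sets $J_n$ of $d_n$ indices such that all the sets $\lambda_j\Omega_n$, $j\in J_n$, $n\ge1$, are pairwise disjoint. Choose $I_n\subseteq I$ in the same way.

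Let $a$ equal $a^n$ on $I_n\times J_n$ and $0$ elsewhere. Put $A_0=\Op(a)$ and $B=\Op(|a|)$. Since $\|a\|_{p\to q}^s\le\sum_n2^{-ns}$, the operator $A_0$ is $(p,q)$-bounded. By \eqref{eq:block}, $B$ is not.

\emph{Comparison of the kernels.} The terms of the series \eqref{eq:op} for $A_0$ and for $B$ have the same moduli. To the term with $(i,j)\in I_n\times J_n$ we attach the box $\lambda_j\Omega_n\times\mu_i\Omega_n'$. Let $H(g)$ be the sum of the moduli at $g$ of all terms whose box does not contain $g$. The boxes are disjoint, so at most one term is omitted. Therefore
\begin{equation}\label{eq:compare}
|k_B|\le|k_{A_0}|+2H .
\end{equation}

\emph{The error term.} Let $\Phi_n=\sum_{j\in J_n}|\phi_j|$ and $\Phi_n'=\sum_{j\in J_n}|\phi_j|1_{G_1\setminus\lambda_j\Omega_n}$. Define $X_n$ and $X_n'$ in the same way from the $\chi_i$. Put
\[
\Phi=\sum_n(\delta_n\Phi_n+\delta_n^{-1}\Phi_n'),\qquad X=\sum_n(\delta_nX_n+\delta_n^{-1}X_n') .
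\]
The $n$-th summands have quasi-norm $\lesssim\delta_nd_n^{1/s}=2^{-n}$. Thus $\|\Phi\|_{[1/m_1]}$ and $\|X\|_{[m_2]}$ are finite, and
\[
H\le\sum_n(\Phi_n'\otimes X_n+\Phi_n\otimes X_n')\le\Phi\otimes X .
\]
Lemma~\ref{lem:split}$(ii)$, applied with the weights $1/m_1$ and $m_2$, provides finitely many non-negative sequences $c^k,e^l\in\ell^s$ with
\[
\Phi\le\sum_k\Big|\sum_jc^k_j\phi_j\Big|,\qquad 2X\le\sum_l\Big|\sum_ie^l_i\chi_i\Big| .
\]
The rank-one matrices $(e^l_ic^k_j)_{i,j}$ map $\ell^\infty$ boundedly into $\ell^s$. Hence the operators $A_{kl}=\Op\big((e^l_ic^k_j)_{i,j}\big)$ are $(p,q)$-bounded. By \eqref{eq:op} we have $2H\le\sum_{k,l}|k_{A_{kl}}|$. Together with \eqref{eq:compare} this is the asserted inequality. A solid space that contains $k_{A_0}$ and all $k_{A_{kl}}$ must then contain $k_B$.
\end{proof}

\begin{remark}
One dominating operator is not enough in general. For the short-time Fourier transform with a Gaussian window, $|k_A|$ is a fixed Gaussian times the modulus of an entire function. By Liouville's theorem, $|k_B|\le|k_A|$ then forces $B$ to be a multiple of $A$.
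\end{remark}

\subsection{Optimal Conditions in the Banach Range}
Let now $1\le p,q\le\infty$. For a matrix $a$ consider the square functions
\[
\sigma_i(x)=\Big(\sum_j|a_{ij}x_j|^2\Big)^{1/2},\qquad\sigma_j^*(y)=\Big(\sum_i|a_{ij}y_i|^2\Big)^{1/2},
\]
and define two solid spaces of matrices by the norms
\[
\|a\|_{\cN^{p,q}}=\max\Big\{\sup_{\|x\|_p\le1}\|\sigma(x)\|_q,\ \sup_{\|y\|_{q'}\le1}\|\sigma^*(y)\|_{p'}\Big\},\qquad
\|a\|_{\cR^{p,q}}=\big\||a|\big\|_{p\to q}.
\]
Both norms have the Fatou property, so $W(\cN^{p,q})$ and $W(\cR^{p,q})$ are Banach function spaces. Khintchine's inequality gives $\sigma_i(x)\lesssim\E|\sum_j\eps_ja_{ij}x_j|$. Taking $\ell^q$-norms, and arguing in the same way for $a^T$, we obtain
\begin{equation}\label{eq:khintchine}
\|a\|_{\cN^{p,q}}\lesssim\|a\|_{p\to q}.
\end{equation}
The following converse is proved in Section~\ref{sec:random}.

\begin{proposition}\label{prop:random}
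Let $1\le p,q\le\infty$, and let $a$ be a finite matrix with $\|a\|_{\cN^{p,q}}\le1$. Then there is a random matrix $b$, taking finitely many values, such that always $\|b\|_{p\to q}\le C(p,q)$, and
\[
\PP\big(|b_{ij}|=|a_{ij}|\big)\ge\tfrac12\qquad\text{for all }i,j .
\]
\end{proposition}

It yields the second main result.

\begin{theorem}\label{thm:hull}
Let $1\le p,q\le\infty$.

$(i)$ Every operator $A$ satisfies
\[
\|k_A\|_{W(\cN^{p,q})}\lesssim\|A\|_{p\to q}\lesssim\|k_A\|_{W(\cR^{p,q})}.
\]

$(ii)$ $W(\cN^{p,q})$ is the smallest Banach function space on $G_1\times G_2$ that contains $k_A$ for every $(p,q)$-bounded operator $A$.

$(iii)$ $\cR^{p,q}$ is the largest solid space of matrices $b$ with bounded entries for which all the atomic sums $\Op(b)$ are $(p,q)$-bounded.
\end{theorem}

\begin{proof}
$(i)$ The upper estimate follows from Lemma~\ref{lem:galerkin}. For the lower one, note that multiplication by a partial permutation matrix on either side does not increase the norm of $\cN^{p,q}$. By Birkhoff's theorem, every finite non-negative matrix with row and column sums at most $1$ is dominated by a convex combination of partial permutation matrices. By monotone convergence, multiplication by a Schur matrix is therefore bounded on $\cN^{p,q}$. Now Lemma~\ref{lem:galerkin} and \eqref{eq:khintchine} give
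\[
\|k_A^\sharp\|_{\cN^{p,q}}\lesssim\|a^A\|_{\cN^{p,q}}\lesssim\|A\|_{p\to q}.
\]

$(ii)$ Let $Y$ be a Banach function space that contains all these $k_A$. Convergence in operator norm implies pointwise convergence of $k_A$, and convergence in $Y$ implies almost everywhere convergence of a subsequence. The closed graph theorem yields $\|k_A\|_Y\lesssim\|A\|_{p\to q}$.

Let $\|F\|_{W(\cN^{p,q})}\le1$, and let $I_0\subseteq I$ and $J_0\subseteq J$ be finite. Apply Proposition~\ref{prop:random} to the restriction of $F^\sharp$ to $I_0\times J_0$. Take further independent signs $\eps_i,\eps_j'$ and form the random operator $A=\Op\big((\eps_ib_{ij}\eps'_j)_{i,j}\big)$. It takes finitely many values and satisfies $\|A\|_{p\to q}\lesssim1$. Hence $\big\|\E|k_A|\big\|_Y\lesssim1$.

For fixed $b$, the average of $\eps_i\eps_j'k_A$ over the signs is the single term of \eqref{eq:op} with index $(i,j)$. So for $(i,j)\in I_0\times J_0$ and almost all $(g_1,g_2)\in\lambda_jU_1\times\mu_iU_2$,
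\[
\E|k_A(g_1,g_2)|\ge\E|b_{ij}|\,|\phi_j(g_1)\chi_i(g_2)|\ge\frac{c_{\psi_1}c_{\psi_2}}8\,|F(g_1,g_2)| .
\]
The restrictions of $F$ to finite unions of these cells are thus bounded in $Y$. The Fatou property gives $F\in Y$ and $\|F\|_Y\lesssim1$.

$(iii)$ The space $\cR^{p,q}$ has the stated property. Let $b$ belong to another such space. By solidity and \eqref{eq:block}, the restriction of $|b|$ to each product of two classes is bounded from $\ell^p$ to $\ell^q$. There are finitely many such products, so $b\in\cR^{p,q}$.
\end{proof}

For $p\le2\le q$, Minkowski's inequality in $\ell^{q/2}$ and $\ell^{p'/2}$ shows that $\cN^{p,q}=\cS^{1,q}\cap\cS^{p,\infty}$. In this range the two conditions of \cite[Theorem 7]{BGS} are therefore all that a Banach function space can detect.

\begin{corollary}\label{cor:two}
Let $1\le p\le2\le q\le\infty$. If a Banach function space contains $k_A$ for every $(p,q)$-bounded operator $A$, then it contains $k_B$ for every operator $B$ that is both $(1,q)$-bounded and $(p,\infty)$-bounded.
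\end{corollary}

\begin{remark}
For $(p,q)=(\infty,1)$ the space $\cR^{\infty,1}=\ell^1$ gives the sufficient condition for regularizing operators in \cite[Theorem 9]{BGS}. By Theorem~\ref{thm:main}, neither this nor any other solid condition characterizes these operators. The optimal necessary condition is given by Littlewood's mixed norms $\sum_i\|a_{i\cdot}\|_2$ and $\sum_j\|a_{\cdot j}\|_2$ of $a=k_A^\sharp$. For $q<1\le p$, Theorem~\ref{thm:main} excludes a characterization, but we do not determine the optimal necessary condition.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:random}}\label{sec:random}
In this section all constants depend only on $p$ and $q$. Put $r=p'$ and $u=q'$. We may assume that $a\ge0$ and that $a$ has no zero row or column. It suffices to estimate norms on real vectors. Testing the square functions on unit vectors gives
\begin{equation}\label{eq:rows}
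\|a_{\cdot j}\|_q\le1,\qquad\|a_{i\cdot}\|_r\le1 .
\end{equation}
So $b=a$ works if $p=1$ or $q=\infty$. Let $p>1$ and $q<\infty$, and put $R=(\eps_{ij}a_{ij})$. The values of $b$ will be realizations of $R$ with some rows and columns replaced by zero. Transposition turns the statement for $(p,q)$ into the statement for $(u,r)$.

\subsubsection*{The case $q\le p$}
The idea of deducing a bound for a large submatrix from an $\ell^1$-estimate by factorization was used for spectral norms in \cite{LLV}. We combine it with stable random variables and Maurey's change of density \cite{Ma}. After transposing we may assume $p\ge2$. Then $r\le2$ and $r\le u$.

\emph{Step 1: Symmetrization.} Fix $\beta_j>0$ with $\|\beta\|_p=1$, and put $Z_j(y)=\beta_j(R^Ty)_j$. These random linear forms are independent and symmetric, and $\E|Z_j(y)|\le\beta_j\sigma_j^*(y)$. We claim that, for a function $\Pi$ with values in $[0,\infty]$ and of superlinear growth,
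\begin{equation}\label{eq:sym}
\E\sup_y\Big[\sum_j|Z_j(y)|-\sum_j\beta_j\sigma_j^*(y)-\Pi(y)\Big]\le\E\sup_y\big[2\langle R\beta,y\rangle-\Pi(y)\big].
\end{equation}
This is the usual symmetrization and contraction argument \cite{LT}. With an independent copy $Z'$ and new signs $\eps_j$, Jensen's inequality bounds the left side by
\[
\E\sup_y\Big[\sum_j\eps_j\big(|Z_j(y)|-|Z_j'(y)|\big)-\Pi(y)\Big]\le\E\sup_y\Big[2\sum_j\eps_j|Z_j(y)|-\Pi(y)\Big].
\]
The absolute values can be removed one at a time, because for any functions $h$ and $z$,
\[
\sup_{y,y'}\big[h(y)+h(y')+|z(y)|-|z(y')|\big]\le\sup_{y,y'}\big[h(y)+h(y')+z(y)-z(y')\big].
\]
Since $\sum_j\eps_jZ_j$ has the same distribution as $\langle R\beta,\cdot\rangle$, this proves \eqref{eq:sym}.

If $p=\infty$, take $\beta_j=1$, and let $\Pi$ be $0$ on the unit ball of $\ell^u$ and $\infty$ elsewhere. Then \eqref{eq:sym} and Khintchine's inequality give $\E\|R\|_{\infty\to q}\le1+2\E\|R\beta\|_q\lesssim1$. One realization of $R$ serves as $b$.

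Now let $p<\infty$, so that $r>1$. Put $\rho=(1+r)/2$ and $t_i=\sigma_i(\beta)>0$. Then $\sum_it_i^q\le1$. Choose
\[
\Pi(y)=\sum_it_i^q\,\big|y_i/t_i^{q-1}\big|^\rho .
\]
By Young's inequality in each coordinate, the right side of \eqref{eq:sym} is at most $\sum_it_i^q\,\E|2(R\beta)_i/t_i|^{\rho'}$. This is bounded by Khintchine's inequality. Hence some realization $R$ satisfies
\begin{equation}\label{eq:l1}
\sum_j\beta_j|(R^Ty)_j|\le\sum_j\beta_j\sigma_j^*(y)+\Pi(y)+C\qquad\text{for all }y .
\end{equation}

\emph{Step 2: Stable variables.} Take finitely many vectors $y^n$ with $\sum_n\|y^n\|_u^r\le1$. Let $\theta_n$ be independent standard symmetric $r$-stable variables. Then $\sum_nc_n\theta_n$ has the distribution of $\|c\|_r\theta_1$, and $\E|\theta_1|^\rho<\infty$. We insert $y=\sum_n\theta_ny^n$ in \eqref{eq:l1} and take expectations.

Put $\bar y_i=(\sum_n|y_i^n|^r)^{1/r}$. Since $u\ge r$, Minkowski's inequality gives $\|\bar y\|_u\le1$. By H\"older's inequality,
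\[
\E\,\Pi(y)\lesssim\sum_i(t_i^q)^{1-\rho/u}\,\bar y_i^{\,\rho}\le1 .
\]
With independent standard Gaussian variables $\gamma_i$, the number $\sigma_j^*(y)$ is a constant multiple of $\E_\gamma|\sum_i\gamma_ia_{ij}y_i|$. Therefore
\[
\E\,\sigma_j^*(y)\lesssim\E_\gamma\Big(\sum_n\Big|\sum_i\gamma_ia_{ij}y_i^n\Big|^r\Big)^{1/r}\le\Big(\sum_n\sigma_j^*(y^n)^r\Big)^{1/r}.
\]
H\"older's inequality gives $\sum_j\beta_j\E\sigma^*_j(y)\lesssim(\sum_n\|\sigma^*(y^n)\|_r^r)^{1/r}\le1$. We conclude that, with a constant $L=L(p,q)$,
\begin{equation}\label{eq:vector}
\sum_j\beta_j\Big(\sum_n|(R^Ty^n)_j|^r\Big)^{1/r}\le L .
\end{equation}

\emph{Step 3: Change of density.} Consider the convex hull of the vectors $(|(R^Ty)_j|^r)_j$ with $\|y\|_u\le1$. By \eqref{eq:vector}, the function $\sum_j\beta_jz_j^{1/r}$ is at most $L$ on this compact set. Let $z$ be a maximizer. All $z_j$ are positive, because $R$ has no zero column and $t^{1/r}$ has infinite slope at $0$. Put $f_j=\beta_jz_j^{-1/p}$. The first-order condition at $z$ reads
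\[
\sum_jf_j|(R^Ty)_j|^r\le\sum_j\beta_jz_j^{1/r}=\sum_j\beta_j^p\,f_j^{-p/r}\le L\qquad\text{for }\|y\|_u\le1 .
\]
Let $J_0=\{j:f_j^{-p/r}\le2L\}$. Then $\sum_{j\in J_0}\beta_j^p\ge1/2$ by Markov's inequality. Moreover $\sum_{j\in J_0}|(R^Ty)_j|^r\le L(2L)^{r/p}\le(2L)^r$. So the restriction of $R$ to the columns in $J_0$ has norm at most $2L$.

There are finitely many pairs $(R,J_0)$ with this norm bound. For every strictly positive probability vector $(\beta_j^p)$ on the columns, one of these sets $J_0$ has mass at least $1/2$. By continuity the same holds for every probability vector. The minimax theorem now provides a random pair $(R,J_0)$ with $\PP(j\in J_0)\ge1/2$ for all $j$. This settles the case $q\le p$.

\subsubsection*{The case $1<p<q<\infty$}
Here we use a union bound over connected sets, as Bilu and Linial \cite{BL} did for signings of graphs. Put $\alpha=1/p-1/q=1/u-1/r>0$.

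\emph{Step 1: Dyadic vectors.} Call $x$ and $y$ \emph{dyadic} if $\|x\|_p\le1$, $\|y\|_u\le1$, and their non-zero entries have the form $\pm2^{-k/p}$ and $\pm2^{-l/u}$, respectively, with integers $k,l\ge0$. Rounding up the moduli shows that every vector of norm at most $1/2$ is a convex combination of dyadic vectors with the same support. So it suffices to bound $\langle Rx,y\rangle$ for dyadic $x$ and $y$.

Let $x^k$ and $y^l$ be the parts of modulus $2^{-k/p}$ and $2^{-l/u}$, and let $I_l=\supp y^l$. Then $\sum_l2^{-l}|I_l|\le1$. For a number $0<\kappa<1$ chosen below, the \emph{pieces of level $l$} of $x$ are the following vectors $z$, each with two parameters $n$ and $\omega$:
\[
\begin{array}{llll}
\text{the coarse piece} & z=\sum_{k\le\kappa l}x^k, & n=2^{\kappa l}, & \omega=1,\\[3pt]
\text{the fine pieces} & z=x^k\ \ (\kappa l<k\le l), & n=2^k, & \omega=1/(l+1).
\end{array}
\]
There are at most $l+1$ pieces of level $l$, and $|\supp z|\le n$ for each of them. The sum of the terms $\langle Rx^k,y^l\rangle$ with $k\le l$ is bounded by
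\[
T(x,y)=\sum_{l\ge0}\ \sum_{z\text{ of level }l}2^{-l/u}\sum_{i\in I_l}|(Rz)_i| .
\]
The sum of the terms with $k>l$ is bounded by the analogous expression for $R^T$.

We will discard each column with probability at most $1/4$, in such a way that $T(x,y)\lesssim1$ for all dyadic $y$ and all dyadic $x$ supported on the remaining columns. The same argument for $R^T$ discards rows. The remaining submatrix is then the required $b$.

\emph{Step 2: Two estimates.} There are $\kappa\in(0,1)$ and $\delta>0$ such that the pieces of level $l$ satisfy
\begin{align}
n\,2^{-2l/u}\sum_{i\in I_l}\sigma_i(z)^2&\le2^{-2\delta l}&&\text{for all pieces,}\label{eq:var}\\
\|\sigma(z)\|_q\,\min\{1,2^{l/q}\|\sigma(z)\|_\infty\}&\le2^{-\delta l}&&\text{for fine pieces.}\label{eq:fine}
\end{align}
To see this, recall that $\|\sigma(z)\|_q\le1$ and $|I_l|\le2^l$.

Suppose that $q>2$. Put $\bar p=\max\{p,2\}$ and choose $\bar p/q<\kappa<1$. For the coarse piece, H\"older's inequality gives $\sum_{i\in I_l}\sigma_i(z)^2\le2^{l(1-2/q)}$. So the left side of \eqref{eq:var} is at most $2^{-(1-\kappa)l}$. For a fine piece, the row bound in \eqref{eq:rows} and H\"older's inequality give $\|\sigma(x^k)\|_\infty\le2^{-k/\bar p}$. Hence
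\[
2^{l/q}\|\sigma(z)\|_\infty\le2^{-(\kappa/\bar p-1/q)l}.
\]
This bounds the left side of \eqref{eq:fine}, and its square bounds the left side of \eqref{eq:var}.

Suppose that $q\le2$, and take $\kappa=1/u$. The column bound in \eqref{eq:rows} gives $\|\sigma(z)\|_t\le\|z\|_t$ for $t=q$ and $t=2$. So the left side of \eqref{eq:var} is at most $2^{-l/u}$ for the coarse piece, and at most $2^{2k/r-2l/u}\le2^{-2\alpha l}$ for a fine piece. Finally $\|\sigma(x^k)\|_q\le2^{-\alpha k}\le2^{-\alpha\kappa l}$, which gives \eqref{eq:fine}.

\emph{Step 3: An exponential moment.} Let $R_l$ consist of the entries of $R$ with $a_{ij}\ge2^{-l}$. Replacing $R$ by $R_l$ changes the contribution of a piece of level $l$ to $T$ by at most
\[
2^{-l/u}|I_l|\,2^{-l}\|z\|_1\le2^{-l/u+l/r}=2^{-\alpha l}.
\]
These errors have a bounded sum, so we work with $R_l$ at level $l$.

Fix $l$ and one of its at most $l+1$ parameter pairs $(n,\omega)$. Put $\eta=n2^{(\delta-1)l}$. For an arbitrary vector $z$ define
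\[
X_i=2^{l/q}|(R_lz)_i|,\qquad\tau_i=(\E X_i^2)^{1/2}\le2^{l/q}\sigma_i(z),
\]
and
\[
\Gamma(z)=\sum_i\Big[(X_i-\omega-\eta\tau_i^2)_+-3\tau_ie^{-\omega^2/(2\tau_i^2)}\Big],
\]
where rows with $\tau_i=0$ contribute $0$. Hoeffding's inequality $\PP(X_i>t)\le2e^{-t^2/(2\tau_i^2)}$ gives
\begin{align*}
\E\,e^{\eta(X_i-\omega-\eta\tau_i^2)_+}
&\le1+2\eta\int_0^\infty\exp\Big(\eta t-\frac{(t+\omega+\eta\tau_i^2)^2}{2\tau_i^2}\Big)\,dt\\
&\le1+2\eta\int_0^\infty\exp\Big(-\frac{t^2+\omega^2}{2\tau_i^2}\Big)\,dt
\le1+3\eta\tau_ie^{-\omega^2/(2\tau_i^2)} .
\end{align*}
The rows are independent, and therefore $\E\,e^{\eta\Gamma(z)}\le1$.

\emph{Step 4: Discarding columns.} Call two columns adjacent at level $l$ if some row of $R_l$ is non-zero in both. By \eqref{eq:rows} this graph has degree at most $2^{l(q+r)}$. A walk around a spanning tree shows that a given column lies in at most $2^{2l(q+r)N}$ connected sets of size $N$.

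For each $l$ and each parameter pair, consider all vectors $z$ with connected support and with entries in $\{0\}\cup\{\pm2^{-k/p}:0\le k\le l\}$. Discard the support of $z$ if
\[
\eta\,\Gamma(z)>L(l+1)|\supp z| .
\]
By Markov's inequality, a given column is discarded with probability at most
\[
\sum_{l\ge0}(l+1)\sum_{N\ge1}\Big(2^{2l(q+r)}(2l+2)\,e^{-L(l+1)}\Big)^N .
\]
This is at most $1/4$ for a sufficiently large $L=L(p,q)$.

\emph{Step 5: Summation.} Let $x$ be dyadic and supported on the remaining columns, and let $z$ be a piece of level $l$. Each row of $R_l$ meets at most one connected component of $\supp z$. Hence $\Gamma$ is additive over the components, and
\[
\Gamma(z)\le L(l+1)n/\eta=L(l+1)2^{(1-\delta)l}.
\]
By \eqref{eq:var} we also have $2^{-l}\eta\sum_{i\in I_l}\tau_i^2\le2^{-\delta l}$. Finally $\tau e^{-\omega^2/(2\tau^2)}\lesssim\omega^{-2q}\min\{\tau,\tau^{2q}\}$. So the contribution of $z$ to $T$ is
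\begin{equation}\label{eq:three}
2^{-l}\sum_{i\in I_l}X_i\lesssim\omega2^{-l}|I_l|+(l+1)2^{-\delta l}+\omega^{-2q}\,2^{-l}\sum_i\min\{\tau_i,\tau_i^{2q}\}.
\end{equation}

We sum \eqref{eq:three} over all levels and pieces. The values of $\omega$ at one level add up to at most $2$, so the first terms contribute at most $2$. The second terms have a bounded sum. For a fine piece we use $\min\{\tau,\tau^{2q}\}\le\tau^q\min\{1,\tau\}^q$. By \eqref{eq:fine} the third term is then at most $(l+1)^{2q}2^{-q\delta l}$, and these terms have a bounded sum as well.

For the coarse pieces we use $\tau_i\le2^{l/q}\sigma_i(x)$. Their third terms contribute at most
\[
\sum_i\sum_{l\ge0}\min\big\{2^{-l/u}\sigma_i(x),\ 2^l\sigma_i(x)^{2q}\big\}\lesssim\sum_i\sigma_i(x)^q\le1,
\]
as one sees by splitting the inner sum at $2^l=\sigma_i(x)^{-q}$. Thus $T(x,y)\lesssim1$, and Proposition~\ref{prop:random} is proved. \qed

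\section{Examples}\label{sec:ex}

\subsection{Modulation Spaces}
Let $\pi$ be the projective representation of $\R^{2d}$ by time-frequency shifts on $L^2(\R^d)$. Take a normalized Gaussian $\psi$ and polynomially moderate weights. The assumptions of Section~\ref{sec:prel} hold for every $s$, and $\Co_\pi L^p_m=M^p_m(\R^d)$. Up to a permutation and a reflection of the variables, $k_A$ is the short-time Fourier transform of the distributional kernel of $A$.

The first two cases of \eqref{eq:S} correspond to the kernel theorems in \cite{Fe,CN,ZG}, and the third adds the range $q<p<1$. By Corollary~\ref{cor:two}, a Banach function space condition that holds for all bounded operators on $L^2(\R^d)$ also holds for every operator that is bounded from $M^1$ to $L^2$ and from $L^2$ to $M^\infty$.

The same arguments settle the case of mixed norms.

\begin{corollary}
Let $0<p_1,p_2,q_1,q_2\le\infty$, and put $p=\max\{p_1,p_2\}$ and $q=\min\{q_1,q_2\}$. The bounded operators from $M^{p_1,p_2}_{m_1}(\R^d)$ to $M^{q_1,q_2}_{m_2}(\R^d)$ are characterized by $k_A\in Y$ for some solid space $Y$ if and only if $(p,q)$ satisfies \eqref{eq:range}. In that case
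\[
\|A\|\asymp\|k_A^\sharp\|_{\ell^{p_1,p_2}\to\ell^{q_1,q_2}} .
\]
Here boundedness is tested on $M^1_{m_1}$, as in Section~\ref{sec:prel}.
\end{corollary}

\begin{proof}
Take $s\le\min\{1,p_1,p_2,q_1,q_2\}$, and let both families of points be a sufficiently fine lattice $\delta\mathbb Z^{2d}$. Proposition~\ref{prop:frame} holds for the mixed-norm spaces, with the sequence spaces $E_1=\ell^{p_1,p_2}$ and $E_2=\ell^{q_1,q_2}$ \cite[Chapter 6]{VV}. The Schur matrices of Section~\ref{sec:frames} are dominated by convolutions with $\ell^s$-sequences, so they satisfy the same bounds on $E_1$ and $E_2$. Hence Lemma~\ref{lem:galerkin} and \eqref{eq:block} hold for these spaces.

Suppose that \eqref{eq:range} holds. If $q=\infty$, then $\|a\|_{E_1\to E_2}$ is the supremum of the dual norms of the rows. If $p\le1\le q$, then it equals $\sup_j\|a_{\cdot j}\|_{E_2}$. If $p<1$, then Proposition~\ref{prop:small} applies by Minkowski's inequality. In each case $a$ and $|a|$ have comparable norms, and we conclude as in Theorem~\ref{thm:main}$(i)$.

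Suppose that \eqref{eq:range} fails. On one coordinate axis of the lattice the quasi-norm of $E_1$ is that of $\ell^p$. On one coordinate axis the quasi-norm of $E_2$ is that of $\ell^q$. Each axis meets some class of Lemma~\ref{lem:split} in an infinite set. If the sets $J_n$ and $I_n$ are chosen there, the proof of Theorem~\ref{thm:main}$(ii)$ applies without change.
\end{proof}

In particular, among the Banach spaces $M^{p_1,p_2}$, only $M^1$ and $M^\infty$ admit a kernel theorem for operators from the space to itself. This confirms the expectation of \cite{CN}.

\subsection{Besov Spaces and Distinct Representations}
For the wavelet representation of the affine group and weights that are powers of the scale, the spaces $\Co L^p_m$ with $1\le p\le\infty$ are the homogeneous Besov spaces $\dot B^\alpha_{p,p}(\R)$; see \cite[Section 5.2]{BGS}. By Theorem~\ref{thm:main}, the cases $p=1$ and $q=\infty$ treated there are the only ones in the Banach range with a kernel theorem for $\dot B^\alpha_{p,p}\to\dot B^\beta_{q,q}$. This holds for all $\alpha,\beta\in\R$, so no gain or loss of smoothness restores a characterization. In the remaining cases Theorem~\ref{thm:hull} gives the optimal necessary condition. Since the two representations need not be related, the same statements hold for operators from $M^p_m(\R^d)$ to $\dot B^\beta_{q,q}(\R)$ and from $\dot B^\alpha_{p,p}(\R)$ to $M^q_m(\R^d)$.

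\end{document}
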